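\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Hc}{\dot H^{s_c}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathcal M}
\newcommand{\bj}{\mathbf j}
\newcommand{\bT}{\mathbf T}
\newcommand{\bL}{\mathbf L}
\newcommand{\ep}{\varepsilon}
\newcommand{\dr}{\,\frac{dr}{r}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

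\title[Blow-up of the critical norm]
{Blow-up of the critical norm for the focusing $L^2$-supercritical and
$\dot H^2$-subcritical biharmonic NLS equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of arbitrary size of the focusing $\Hc$-critical biharmonic
Schr\"odinger equation, $0<s_c<2$, and prove that a bound on $\|u(t)\|_{\Hc}$
implies a bound on $\|\Delta u(t)\|_2$. Hence the critical norm is unbounded at
every finite time singularity. No symmetry is needed when
$s_c\ge\min\{\frac12,\frac{\sqrt N}{15}\}$, and radial data are treated for all
$s_c\in(0,2)$ and $N\ge2$. For radial data and powers $p<9$ we also prove
$\|u(t)\|_{\Hc}\ge c|\log(T-t)|^{1/2}$ near the blow-up time $T$.
\end{abstract}

\maketitle

\section{Introduction}

Schr\"odinger equations with fourth-order dispersion go back to the work of
Karpman \cite{Ka} and Karpman and Shagalov \cite{KS} in nonlinear optics; see
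also \cite{FIP}. Their dispersive estimates are due to Ben-Artzi, Koch and Saut
\cite{BKS}, and their local theory in $H^2$ to Pausader \cite{Pa1}. Our subject
is the focusing problem
\begin{equation}\label{nls}
iu_t=\Delta^2u-|u|^{p-1}u,\qquad (x,t)\in\R^N\times\R,
\end{equation}
in the range
\[
0<s_c<2,\qquad s_c=\frac N2-\alpha,\qquad \alpha=\frac4{p-1}.
\]
The sign convention of \cite{Guo} is obtained by complex conjugation. The flow
preserves
\begin{align*}
\text{Mass:}\quad &M(u)=\int|u|^2dx,\\
\text{Momentum:}\quad &P(u)=\im\int\bar u\nabla u\,dx,\\
\text{Energy:}\quad &E(u)=\frac12\int|\Delta u|^2dx-\frac1{p+1}\int|u|^{p+1}dx.
\end{align*}
The scaling $u\mapsto\lambda^\alpha u(\lambda x,\lambda^4t)$ maps solutions to
solutions. It preserves the norms of $\Hc$ and of $L^{p_c}\supset\Hc$, where
$p_c=N(p-1)/4$.

Most of what is known about \eqref{nls} concerns data below the ground state.
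There Guo \cite{Guo} proved scattering of radial solutions, and Dinh \cite{Di2}
gave another proof. Komada \cite{Ko} treated group-invariant data, and Inui,
Komada and Nishimura \cite{IKN} removed all symmetry when $s_c\ge\frac12$. On
the other side, Boulenger and Lenzmann \cite{BL} proved that radial solutions of
negative energy blow up in finite time when $N\ge2$ and $p\le9$.

For data of arbitrary size, a basic question is whether the critical norm
detects every singularity. Escauriaza, Seregin and \v Sver\'ak \cite{ESS}
answered it for the Navier--Stokes equations. For radial solutions of the
second-order intercritical NLS, Merle and Rapha\"el \cite{MR} proved that the
critical Lebesgue norm grows at least like some power of $|\log(T-t)|$. For
\eqref{nls} we know of no such result, even for radial data. Instead, blow-up
solutions with bounded critical norm have been studied as a possible scenario, in
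\cite{Di1} for \eqref{nls} and in \cite{Guo2,CGP} for related equations.

Our main theorem excludes this scenario. We work in
$X=\Hc\cap\dot H^2\supset H^2$, and assume one of the following:
\begin{itemize}
\item[(a)] $N\ge1$ and $s_c\ge\min\{\frac12,\frac{\sqrt N}{15}\}$;
\item[(b)] $N\ge2$ and the solution is radial.
\end{itemize}

\begin{theorem}\label{th1}
Let $0<s_c<2$ and assume {\rm(a)} or {\rm(b)}. For every $L>0$ there is
$C=C(L,N,p)$ with the following property. If $u\in C(I;X)$ solves \eqref{nls} on
an interval $I$ and $\sup_{t\in I}\|u(t)\|_{\Hc}\le L$, then
\[
\|\Delta u(t')\|_2\le C\|\Delta u(t)\|_2\qquad\text{for all }t,t'\in I.
\]
In particular, if $u$ blows up at a finite time $T$, then
\[
\limsup_{t\to T}\|u(t)\|_{\Hc}=\infty,
\]
and a global $H^2$ solution is bounded in $H^2$ if and only if it is bounded in
$\Hc$.
\end{theorem}

Condition (a) contains every intercritical cubic equation ($N=5,6,7$). In
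dimensions $N\le3$ it holds as soon as $s_c\ge0.12$. The same proof gives a
Liouville theorem, in which zero energy and infinite mass are allowed.

\begin{theorem}\label{th2}
Let $0<s_c<2$ and assume {\rm(a)} or {\rm(b)}. Let $u\in C([0,T_+);X)$ be a
nonzero solution with $E(u)\le0$, where $T_+\le\infty$ is the maximal time of
existence. Then $\sup_{0\le t<T_+}\|u(t)\|_{\Hc}=\infty$.
\end{theorem}

For radial solutions we also obtain a rate.

\begin{theorem}\label{th3}
Let $N\ge2$, $0<s_c<2$ and $p<9$. There is $c=c(N,p)>0$ such that every radial
$H^2$ solution which blows up at a finite time $T$ satisfies, for $t$ close to
$T$,
\[
\|u(t)\|_{\Hc}\ge c|\log(T-t)|^{1/2},\qquad
\|u(t)\|_{p_c}\ge c|\log(T-t)|^{1/p_c}.
\]
\end{theorem}

These are the exponents produced by a self-similar singularity with tail
$|x|^{-\alpha}$, as observed numerically in \cite{BF}. We do not prove that they
are attained. We also leave open the non-radial case when (a) fails, and whether
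$\limsup$ can be replaced by $\lim$ in Theorem \ref{th1}.

The argument of \cite{MR} uses the variance identity and the radial Sobolev
inequality. Equation \eqref{nls} has no exact variance identity and no Galilean
invariance, and a non-radial solution can change both its position and its scale.
We first minimize the critical norm, as Kenig and Merle do in \cite{KM}. This
gives a compact family of solutions with nonpositive energy, whose mass may be
infinite. We average over this family with a measure that is invariant up to the
scaling factor of the mass. Its construction is modelled on those of
Krylov--Bogolyubov and Patterson \cite{Pat}.

We then use a virial weight built from the solution. It is an average over scales
$r$ of $-r^2\nabla\log\rho_r$, where $\rho_r$ is the mass density smoothed at
scale $r$ (in statistics, $r^2\nabla\log\rho_r$ is known as the mean shift). The
gradient of this field is at most $\Id$. Its divergence is essentially $N$ minus
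the local dimension of the mass. The critical bound allows us to select scales at
which this dimension is at most $2s_c$ on average, and this is exactly what the
energy requires. Weights that depend on the mass density appear in interaction
Morawetz estimates such as \cite{DM}. A different nonlinear construction was
recently used by Yang \cite{Ya}, see also \cite{FB}, to prove finite time blow-up
for the second-order equation. When the mass is finite, the drift of the center
of mass contributes a term without a sign. To control it we damp the virial in
the direction of the momentum. Removing that direction entirely is an idea of
Pausader \cite{Pa2}, used in \cite{PS,IKN}.

Section 2 contains the local theory in $X$, and Section 3 two inequalities for
functions of nonpositive energy. The compact family and the measure are
constructed in Section 4, and the weight in Section 5. Theorems \ref{th1} and
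\ref{th2} are proved in Section 6, and Theorem \ref{th3} in Section 7.

\textbf{Notations:} The constants $c,C$ may depend on $N$ and $p$. We write
$\|\cdot\|_r$ for the norm of $L^r(\R^N)$, and $P_{\le\kappa}$,
$P_{>\kappa}=1-P_{\le\kappa}$ for smooth frequency projections. The Fourier
transform is unitary. We set
\[
K(f)=\|\Delta f\|_2^2,\qquad V(f)=\|f\|_{p+1}^{p+1},\qquad \NN=K+V,\qquad
s_p=\frac N2-\frac N{p+1}\in(s_c,2).
\]
Sobolev's inequality gives $X\subset\dot H^{s_p}\subset L^{p+1}$ and
$V(f)\le C\|f\|_{\Hc}^{p-1}K(f)$. The map
$f\mapsto f_\lambda=\lambda^\alpha f(\lambda\,\cdot)$ multiplies $K$ and $V$ by
$\lambda^{4-2s_c}$, and $M$ by $\lambda^{-2s_c}$. For matrices,
$A:B=\sum A_{kl}B_{kl}$ and $\Sym A=\frac12(A+A^t)$.

\section{Local theory and Strichartz estimates}

By \cite{BKS}, the kernel of $e^{-it\Delta^2}$ is $O(|t|^{-N/4})$. Hence
\begin{equation}\label{disp}
\|e^{-it\Delta^2}f\|_{p+1}\le C|t|^{-\gamma}\|f\|_{(p+1)/p},\qquad
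\gamma=\frac{s_p}2<1,
\end{equation}
and, by \cite{KT,Pa1},
\begin{equation}\label{stri}
\|e^{-it\Delta^2}f\|_{L^b(\R;L^r)}\le C\|f\|_2,\qquad
\frac4b+\frac Nr=\frac N2,\quad b>2,\quad 2\le r<\infty.
\end{equation}
We use the following result of \cite{Pa1}: data in $H^2$ generate a unique
maximal solution in $C(I;H^2)$, it conserves mass and energy, and it can be
continued as long as its $H^2$ norm is bounded.

\begin{proposition}\label{local}
Every $f\in X$ generates a maximal solution $u\in C((T_-,T_+);X)$, unique among
distributional solutions that are locally bounded in $X$. The energy is
conserved, and $u-f$ is continuous in $H^2$ and $C^1$ in $H^{-2}$. There are
$c,C,\theta>0$ such that, if $\NN(f)\le2$, then $u$ exists for $|t|\le c$ and
\begin{equation}\label{holder}
\|u(t)-f\|_{H^{s_p}}+|\NN(u(t))-\NN(f)|\le C|t|^\theta\qquad(|t|\le c).
\end{equation}
\end{proposition}

\begin{proof}
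Let first $f\in H^2$ and $\NN(f)\le3$. As long as $\NN(u)\le4$ and $|t|\le1$, the
equation gives $\|u(t)-f\|_{H^{-2}}\le C|t|$. Also $\|\Delta(u(t)-f)\|_2\le C$.
By interpolation, $\|u(t)-f\|_{H^{s_p}}\le C|t|^\theta$. So $V$ changes by
$O(|t|^\theta)$, and by energy conservation so does $K$. A continuity argument
gives \eqref{holder}.

If two solutions $u,v$ are bounded in $X$, then \eqref{disp} gives
\begin{equation}\label{diff}
\|(u-v)(t)\|_{p+1}\le\|e^{-it\Delta^2}(u-v)(0)\|_{p+1}
+C\Big|\int_0^t|t-s|^{-\gamma}\|(u-v)(s)\|_{p+1}ds\Big|.
\end{equation}
This proves uniqueness. For $f\in X$ it also shows that the solutions with data
$P_{>1/n}f$ converge in $C([-c,c];L^{p+1})$. The limit $u$ is a solution which is
bounded in $X$ and satisfies $E(u(t))\le E(f)$. Solving backward and using
uniqueness gives $E(u(t))=E(f)$. Thus $K(u(t))$ is continuous, and the remaining
statements follow.
\end{proof}

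By scaling,
\begin{equation}\label{time}
\NN(u(t))\le2\NN(f)\quad\text{for }|t|\le c\,\NN(f)^{-\frac2{2-s_c}}.
\end{equation}
In particular, if $T_+<\infty$, then for $t$ close to $T_+$,
\begin{equation}\label{lower}
V(u(t))\simeq K(u(t))\ge c(T_+-t)^{-1+s_c/2}.
\end{equation}

\begin{lemma}\label{weak}
Let $u_n$ be solutions bounded in $L^\infty([0,T];X)$, with
$u_n(0)\rightharpoonup f$. Then the solution $U$ with data $f$ exists on $[0,T]$,
and $u_n(t)\rightharpoonup U(t)$ in $X$ for every $t\in[0,T]$.
\end{lemma}

\begin{proof}
By \eqref{holder} and Rellich's theorem, the sequence is precompact in
$C([0,T];L^{p+1}_{loc})$. Every limit is a solution bounded in $X$ with data $f$.
We conclude by uniqueness.
\end{proof}

\begin{lemma}\label{small}
If a solution satisfies $\inf_t\|u(t)\|_{\Hc}=0$, then $u\equiv0$.
\end{lemma}

\begin{proof}
We use the norm of \cite{CW}. Let $b=(p-1)/(1-\gamma)$. Then $4/b=s_p-s_c$, so
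$b>2$. Also $b>p$, because $p\gamma>2p/(p+1)>1$. By \eqref{stri}, Sobolev's
inequality, \eqref{disp} and the Hardy--Littlewood--Sobolev inequality,
\[
\|u\|_{L^b(I;L^{p+1})}\le C\|u(t_0)\|_{\Hc}+C\|u\|^p_{L^b(I;L^{p+1})}
\]
on every compact interval $I\ni t_0$ of existence. If $\|u(t_0)\|_{\Hc}$ is
small, a continuity argument bounds the left side by $2C\|u(t_0)\|_{\Hc}$.
\end{proof}

We call $g>0$ a \emph{weight at scale $r$} if $|\nabla^kg|\le C_kr^{-k}g$ and
$g(x)=O(|x|^{-2N})$. For such $g$ and $f\in X$, integration by parts gives
\begin{equation}\label{interp}
\int g|\nabla f|^2\le C\Big(\int g|f|^2\Big)^{1/2}
\Big(\int g\,(|\Delta f|^2+r^{-4}|f|^2)\Big)^{1/2}.
\end{equation}
The momentum density and the stress tensor are
\[
\bj=\im(\bar u\nabla u),\qquad
\bT_{kl}=4\re(\partial_k\nabla\bar u\cdot\partial_l\nabla u)
-\frac{p-1}{p+1}|u|^{p+1}\delta_{kl}.
\]

\begin{lemma}\label{laws}
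Let $u\in C(I;X)$ be a solution. If $g$ is a weight at scale $r$, or a derivative
of one, then
\begin{equation}\label{mass}
\frac d{dt}\int g|u|^2=\im\int(4\nabla g\cdot\nabla\bar u+2\bar u\Delta g)\Delta u.
\end{equation}
If $a$ is a real vector field which is $C^1$ in $t$ with values in $C_c^\infty$,
then
\begin{equation}\label{virial}
\begin{gathered}
\frac d{dt}\int a\cdot\bj=\int\partial_ta\cdot\bj+\int\nabla a:\bT+\mathcal R,\\
|\mathcal R|\le C\int|\nabla^2u|\big(|\nabla^2a||\nabla u|+|\nabla^3a||u|\big).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Identity \eqref{mass} follows by pairing the equation with $gu\in H^2$. For
\eqref{virial}, apply \eqref{diff} to $u$ and its translates. Using \eqref{stri}
for the high frequencies of the data and Sobolev's inequality for the low ones,
we obtain $\nabla u\in L^1_{loc}(I;L^{p+1})$. This justifies the following
computation, after mollifying $u$.

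With $Z=2a\cdot\nabla+\dv a$, which is antisymmetric,
\[
\frac d{dt}\int a\cdot\bj-\int\partial_ta\cdot\bj
=\re\int\Delta\bar u\,[\Delta,Z]u-\frac{p-1}{p+1}\int\dv a\,|u|^{p+1}.
\]
The leading part of $[\Delta,Z]u$ is $4\partial_ka_l\partial_k\partial_lu$. Two
integrations by parts replace $\Delta\bar u\,\partial_k\partial_lu$ by
$\partial_k\nabla\bar u\cdot\partial_l\nabla u$. All other terms obey the bound
stated for $\mathcal R$.
\end{proof}

The property $u(t)\in L^2$ does not depend on $t$. When it holds, $M$ is
conserved, and so is $P$, by \eqref{virial} with a cut-off constant field.

\section{Variational structure}

For $f\in X$ let $\Theta(f)=\int|\xi|^2\,\xi\otimes\xi\,|\hat f|^2d\xi$ and
$\Pi(f)=\frac{p-1}{p+1}V(f)$. Then
\begin{equation}\label{stress}
\int\bT\,dx=4\Theta-\Pi\,\Id,\qquad\tr\Theta=K,\qquad4K-2\alpha\Pi=8E.
\end{equation}
The first lemma will be used for functions of infinite mass.

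\begin{lemma}\label{matrix}
For every $c_0>0$ there is $\eta>0$ with the following property. Suppose that
$V(f)=1$, $E(f)\le0$ and $\Theta(f)\ge c_0\Id$. Then $B:\int\bT\le-\eta$ for
every matrix $B$ with
\begin{equation}\label{good}
\Sym B\le(1+\eta)\Id,\qquad\tr B\ge2\alpha-\eta.
\end{equation}
\end{lemma}

\begin{proof}
Put $B'=(1+\eta)\Id-\Sym B\ge0$ and $b=\tr B-2\alpha+\eta\ge0$. Then
$\tr B'+b\ge N-2\alpha=2s_c$. By \eqref{stress},
\[
B:\int\bT=8E+\eta(4K+\Pi)-4B':\Theta-b\,\Pi
\le C\eta-2s_c\min\Big\{4c_0,\frac{p-1}{p+1}\Big\}.\qedhere
\]
\end{proof}

For $f\in H^2$ let $J(f)=\im\int\nabla\bar f\,\Delta f=\int|\xi|^2\xi|\hat f|^2d\xi$.
By \eqref{mass}, the center of mass moves with velocity $4J/M$. Let $\vartheta=1$
if $s_c\ge\frac12$, and $\vartheta=s_c$ otherwise. For $f\in X$ define
\begin{equation}\label{defL}
\bL(f)=\begin{cases}
\Id-\vartheta\,e\otimes e,\quad e=P/|P|,&\text{if }f\in L^2\text{ and }P(f)\ne0,\\
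\Id,&\text{otherwise.}
\end{cases}
\end{equation}
This matrix is invariant under translations, scaling and the flow.

\begin{lemma}\label{finite}
Let $f\in H^2\setminus\{0\}$ and $E(f)\le0$. If $P(f)=0$, or if {\rm(a)} holds,
then
\[
\bL:\int\bT-\frac{4\,\bL J\cdot P}M<0.
\]
\end{lemma}

\begin{proof}
By \eqref{stress}, $\Pi\ge4K/(N-2s_c)$. If $P=0$, the expression is
$4K-N\Pi<0$. Otherwise rotate and rescale so that $P/M=e_1$. Let
$c_*=\frac{4(1-\vartheta)^3}{729\,\vartheta}$. We claim that for almost every $\xi$,
\begin{equation}\label{poly}
c_*|\xi|^4+|\xi|^2\big(\vartheta\xi_1^2+(1-\vartheta)\xi_1\big)
>\tfrac{27}4(\xi_1-1).
\end{equation}
If $\xi_1\ge1$, the left side is at least $\xi_1^3$, and
$\xi_1^3-\frac{27}4(\xi_1-1)=(\xi_1-\frac32)^2(\xi_1+3)$. If $\xi_1<1$ and
$\vartheta\xi_1^2+(1-\vartheta)\xi_1\ge0$, the claim is clear. In the remaining
case, $y=-\xi_1$ lies in $(0,(1-\vartheta)/\vartheta)$, where
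$y(1-\vartheta-\vartheta y)^2\le27c_*$. Minimizing over $|\xi|^2$, we find that
the left side is at least
\[
-\frac{y^2(1-\vartheta-\vartheta y)^2}{4c_*}\ge-\tfrac{27}4y.
\]
This proves \eqref{poly}. Integrating it against $|\hat f|^2$ gives
$c_*K+\vartheta\Theta_{11}+(1-\vartheta)J\cdot P/M>0$. Therefore
\[
\bL:\int\bT-\frac{4\,\bL J\cdot P}M<4(1+c_*)K-(N-\vartheta)\Pi
\le\frac{4K}{N-2s_c}\big(c_*(N-2s_c)-2s_c+\vartheta\big).
\]
If $s_c\ge\frac12$, then $c_*=0$ and the right side is nonpositive. Otherwise we
need $4(1-s_c)^3(N-2s_c)\le729s_c^2$. Since $N\le225s_c^2$, it suffices that
$(1-s_c)^3(1-2s_c/N)\le0.81$. This holds for $N=1$, $s_c\ge\frac1{15}$, and for
$N\ge2$, $s_c>0.09$.
\end{proof}

\section{Existence and compactness of a critical element}

In case (b), all solutions in Sections 4--6 are radial and no translations are
made. For $f\ne0$ let $\lambda(f)=V(f)^{-1/(4-2s_c)}$, so that
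$V(f_{\lambda(f)})=1$. For a nonzero solution write $\lambda(t)=\lambda(u(t))$.
We define the rescaled time by $ds=\lambda^{-4}dt$, and the \emph{length} of an
interval by $S(u,I)=\int_I\lambda^{-4}dt$.

By \eqref{holder} and scaling, the following holds on any interval where
$K\le V$:
\begin{equation}\label{slow}
\text{$\log\lambda$ is a uniformly continuous function of $s$, with a universal
modulus.}
\end{equation}
Consequently, if $K\le V$ on $[t_0,T_+)$, then
\begin{equation}\label{long}
S(u,[t_0,T_+))=\infty.
\end{equation}
Indeed, otherwise $\lambda$ would be bounded above and below. Then $T_+$ would be
finite, contrary to \eqref{lower}. The same holds backward in time. Note that
\eqref{long} applies when $E(u)\le0$, and also near a finite blow-up time.

\begin{definition}
A sequence of nonzero solutions $u_n$ on compact intervals $I_n$ is
\emph{$L$-critical} if
\[
\limsup_{n\to\infty}\sup_{I_n}\|u_n\|_{\Hc}\le L,\qquad
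E(u_n)\le o(1)\inf_{I_n}V(u_n),\qquad S(u_n,I_n)\to\infty.
\]
\end{definition}

For such a sequence, $K\le V$ on $I_n$ when $n$ is large. Our goal is to show
that there are no critical sequences. In Sections 4 and 5 we suppose that there
is one, and let $L_c$ be the infimum of the corresponding numbers $L$. A diagonal
argument gives an $L_c$-critical sequence.

We use the profile decomposition of \cite{HK}, in the homogeneous form of
\cite{Guo2,Di1}.

\begin{lemma}[Profile decomposition]\label{pd}
Let $f_n$ be bounded in $X$. Along a subsequence there are at most countably many
nonzero $f^j\in X$ and points $x_n^j$, with $|x_n^j-x_n^k|\to\infty$ for
$j\ne k$, such that $f_n(\cdot+x_n^j)\rightharpoonup f^j$ and
\[
\sum_jV(f^j)=\lim_nV(f_n),\qquad
\sum_j\|f^j\|_{\dot H^s}^2\le\liminf_n\|f_n\|_{\dot H^s}^2\quad(s=s_c,2).
\]
Moreover $f_n(\cdot+y_n)\rightharpoonup0$ whenever $|y_n-x_n^j|\to\infty$ for
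all $j$.
\end{lemma}

The usual extraction proves this for all our exponents. Besides the Brezis--Lieb
lemma, it uses only that a bounded sequence, all of whose translates tend weakly
to zero, tends to zero in $L^{p+1}$. This holds because $s_c<s_p<2$, so that very
low and very high frequencies are uniformly small in $L^{p+1}$. For radial
sequences with $N\ge2$ there is at most one profile, and $x_n^1=0$.

\begin{proposition}\label{PS}
Let $(u_n,I_n)$ be $L_c$-critical, with $0\in I_n$, $V(u_n(0))=1$ and
$S(u_n,I_n\cap[0,\infty))\to\infty$. After translating and passing to a
subsequence, there is a solution $U$ on a maximal forward interval $[0,T_+)$ such
that
\begin{enumerate}
\item $E(U)\le0$ and $\sup_{[0,T_+)}\|U\|_{\Hc}\le L_c$;
\item $u_n\to U$ in $C([0,T'];L^{p+1})$ for every $T'<T_+$;
\item $\lim_{\kappa\to0}\limsup_n\|P_{\le\kappa}u_n(0)\|_{\Hc}=0$.
\end{enumerate}
\end{proposition}

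\begin{proof}
By \eqref{slow}, we may assume that the scales $\lambda_n(s)$ of $u_n$ converge
locally uniformly on $[0,\infty)$ to a positive function $\lambda_\infty$. Let
$T^*=\int_0^\infty\lambda_\infty^4ds$, and regard $\lambda_\infty$ as a function
of $t\in[0,T^*)$. For $T'<T^*$ and large $n$, we have $[0,T']\subset I_n$, and
$u_n$ is uniformly bounded in $X$ on $[0,T']$.

Apply Lemma \ref{pd} to $u_n(0)$, and let $U^j$ be the solution with data $f^j$.
Then $\sum V(f^j)=1$ and $\sum E(f^j)\le0$. By Lemma \ref{weak}, each $U^j$
exists on $[0,T^*)$ and $u_n(t,\cdot+x_n^j)\rightharpoonup U^j(t)$. Used backward
in time, the same lemma shows that $u_n(t)$ has no other profiles. Hence, for
$t<T^*$,
\begin{equation}\label{sum}
\sum_jV(U^j(t))=\lambda_\infty(t)^{2s_c-4},\qquad
\sum_j\|U^j(t)\|_{\Hc}^2\le L_c^2.
\end{equation}

One of the $U^j$ gives a critical sequence when restricted to suitable
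subintervals of $[0,T^*)$. If $T^*=\infty$, choose $j$ with $E(f^j)\le0$ and use
\eqref{long}. If $T^*<\infty$, then $\int_0^{T^*}\lambda_\infty^{-4}dt=\infty$,
so the first sum in \eqref{sum} is unbounded. Its tail is bounded on $[0,T^*)$,
by \eqref{time} and $\sum\NN(f^j)<\infty$. So some $U^j$ blows up at $T^*$, and
we use \eqref{lower} and \eqref{long} on intervals that approach $T^*$.

Call this solution $U=U^1$, and translate so that $x_n^1=0$. By the definition of
$L_c$, there are $t_k<T^*$ with $\|U(t_k)\|_{\Hc}\to L_c$. By \eqref{sum} and
Lemma \ref{small}, there is no other profile. So $E(U)\le0$ and
$V(u_n(t))\to V(U(t))$. Together with weak convergence and \eqref{holder}, this
gives convergence in $C([0,T'];L^{p+1})$. Also $S(U,[0,T^*))=\infty$, so
$T^*=T_+$. This proves (1) and (2).

Finally, weak convergence gives
\[
\limsup_n\|u_n(t_k)-U(t_k)\|_{\Hc}^2\le L_c^2-\|U(t_k)\|_{\Hc}^2.
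\]
By \eqref{holder}, $\|P_{\le\kappa}(u_n(t_k)-u_n(0))\|_{\Hc}\le C_k\kappa^{s_c}$.
Let $n\to\infty$, then $\kappa\to0$, then $k\to\infty$. This gives (3).
\end{proof}

Let $\KK_0$ be the set of $f\in X$ with $V(f)=1$ and $E(f)\le0$ whose solution
satisfies $\|u(t)\|_{\Hc}\le L_c$ on its whole lifespan. Take an $L_c$-critical
sequence and the midpoints of the $I_n$ in rescaled time. Proposition \ref{PS},
applied in both time directions, shows that $\KK_0$ is not empty. By
\eqref{long}, the proposition also applies to any sequence of data in $\KK_0$.
Hence $\KK_0$ is closed in $L^{p+1}$ and compact modulo translations, and
\begin{equation}\label{tight}
\lim_{\kappa\to0}\sup_{f\in\KK_0}\|P_{\le\kappa}f\|_{\Hc}=0.
\end{equation}

For a small fixed $c_1>0$ and every $f\in\KK_0$, the function
$x\mapsto(\int_{B(x,1)}|f|^{p+1}-c_1)_+$ is nonzero and compactly supported. Its
barycenter $z(f)$ is continuous on $\KK_0$ and commutes with translations.
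Therefore
\[
\KK=\{f\in\KK_0:\ z(f)=0\}
\]
is a nonempty compact subset of $L^{p+1}$, bounded in $X$.

For $f\in\KK$ and $s\in\R$, let $t$ be the time that corresponds to the rescaled
time $s$. Let $\Psi_sf\in\KK$ be the centered translate of $u(t)_{\lambda(t)}$,
and put $\beta(s,f)=\lambda(t)^{2s_c}$. Then $\Psi_s$ is a flow on $\KK$, and
\[
\beta(s+s',f)=\beta(s,f)\,\beta(s',\Psi_sf).
\]
Both $\Psi$ and $\beta$ are jointly continuous, by Proposition \ref{PS}(2).

\begin{lemma}\label{diverge}
For every $f\in\KK$,
$\int_0^\infty\beta(s,f)\,ds=\int_{-\infty}^0\beta(s,f)\,ds=\infty$.
\end{lemma}

\begin{proof}
By time reversal it suffices to treat the first integral, which equals
$\int_0^{T_+}V(u)\,dt$. Suppose it is finite. By \eqref{slow}, $\lambda(t)\to0$
as $t\to T_+$. Hence $V(u(t))\to\infty$, and $u(t)\rightharpoonup0$ in $\Hc$ by
\eqref{tight}. There are $t_0$ arbitrarily close to $T_+$ such that
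$V(u(t))\ge V(u(t_0))$ for all $t\ge t_0$. Pairing the equation with $u-u(t_0)$
and using $K\le V$, we get
\[
\frac d{dt}\|u(t)-u(t_0)\|_2^2\le C\big(\NN(u(t))+\NN(u(t_0))\big)\le CV(u(t)).
\]
Letting $t\to T_+$ gives $u(t_0)\in L^2$ and $M(u)\le C\int_{t_0}^{T_+}V(u)\,dt$.
As $t_0\to T_+$ we obtain $M(u)=0$, a contradiction.
\end{proof}

\begin{proposition}\label{measure}
There is a Borel probability measure $\nu$ on $\KK$ such that
\begin{equation}\label{conf}
\int\beta(s,f)\,\Phi(\Psi_sf)\,d\nu(f)=\int\Phi\,d\nu
\end{equation}
for all $s\in\R$ and all bounded Borel functions $\Phi$.
\end{proposition}

\begin{proof}
Fix $f_0\in\KK$ and let $Y(s)=\int_0^s\beta(s',f_0)\,ds'$, which tends to
infinity. We have
\[
\frac{Y(s)}{\beta(s,f_0)}=\int_{-s}^0\beta(s',\Psi_sf_0)\,ds'.
\]
If this stayed bounded as $s\to\infty$, a limit point of $\Psi_sf_0$ would violate
Lemma \ref{diverge}. So there are $s_n\to\infty$ with
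$\beta(s_n,f_0)/Y(s_n)\to0$. Let $\nu$ be a weak limit point of
\[
\nu_n=\frac1{Y(s_n)}\int_0^{s_n}\beta(s',f_0)\,\delta_{\Psi_{s'}f_0}\,ds'.
\]
For fixed $s$ and continuous $\Phi$, the two sides of \eqref{conf} computed with
$\nu_n$ differ by $O\big((1+\beta(s_n,f_0))/Y(s_n)\big)$. Thus \eqref{conf} holds
for continuous $\Phi$. It is then an identity between finite Borel measures, so
it holds for bounded Borel $\Phi$.
\end{proof}

\section{A virial weight adapted to the mass}

If $f\in X$ and $\partial_e\nabla f=0$ for a unit vector $e$, then $f=0$. By
compactness and weak lower semicontinuity, $\Theta(f)\ge c_0\Id$ on $\KK$ for
some $c_0>0$. Let $\eta$ be given by Lemma \ref{matrix}. We shall fix parameters
$q,\delta,D$, in this order, and then let a parameter $\ep$ tend to zero. Below,
$f\in\KK$, and $\partial_t$ is the derivative at $t=0$ along the solution with
data $f$.

\subsection*{The smoothed density}
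For $q>2N$ let $G(y)=(1+|y|^2/q)^{-q/2}$ and $G_r=r^{-N}G(\cdot/r)$. Then
$|\nabla^kG|+|y\cdot\nabla G|\le C_{q,k}G$, and $G(y+y')\le C_qG(y)$ for
$|y'|\le1$. With $\theta=(1+|y|^2/q)^{-1}$ we compute
\begin{gather*}
-\nabla^2\log G=\theta\,\Id-\tfrac2q\theta^2y\otimes y\le\Id,\\
\frac{-\Delta G-NG-y\cdot\nabla G}G=q(1-\theta)^2-(N+2\theta)(1-\theta)
\ge-\eta_q,\qquad\eta_q=\frac{(N+2)^2}{4q}.
\end{gather*}
Fix $q$ so that $\eta_q<\min\{\eta/2,2\alpha\}$. Define
\[
\rho_r=G_r*|f|^2,\qquad\mu(x,r)=\ep^{-1}r^{2\alpha}\rho_r(x),\qquad
\MM(x,r)=\int_r^\infty\mu(x,r')\,\frac{dr'}{r'}.
\]
The properties of $G$ give
\begin{equation}\label{loglip}
r^k|\nabla^k\log\mu|+|r\partial_r\log\mu|\le C_{q,k}\qquad(k\ge1).
\end{equation}
Sums of log-convex functions are log-convex, so
$\rho_r(x)e^{|x|^2/2r^2}$ is log-convex. That is, $-r^2\nabla^2\log\mu\le\Id$.
Since $r\partial_rG_r=-(NG+y\cdot\nabla G)_r$, we also have
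$-r^2\Delta\mu\ge(2\alpha-\eta_q)\mu-r\partial_r\mu$. By the chain rule,
\begin{align}
-r^2\nabla^2\log(1+\mu)&\le\frac\mu{1+\mu}\,\Id,\label{hess}\\
-r^2\Delta\log(1+\mu)&\ge(2\alpha-\eta_q)\frac\mu{1+\mu}
-r\partial_r\log(1+\mu).\label{trace}
\end{align}

We have $\int_0^\infty r^{2\alpha}G_r(y)\dr=C|y|^{-2s_c}$. Applying Hardy's
inequality to $P_{\le\kappa}f$, and the $L^2$ bound to $P_{>\kappa}f$, we get
\[
\ep\MM(x,r)\le C\|P_{\le\kappa}f\|_{\Hc}^2+C(\kappa r)^{-2s_c}L_c^2.
\]
By \eqref{tight} and \eqref{loglip}, both $\MM$ and $\mu$ tend to zero as
$r\to\infty$, uniformly in $x$ and $f\in\KK$. H\"older's inequality gives
$\ep\mu\le Cr^{2(s_p-s_c)}$. Hence we can fix $\tau=\tau(\ep)>0$ such that
\begin{equation}\label{tau}
\int_0^\infty\min\{\mu(x,r),\tau\}\dr\le\frac18\qquad(x\in\R^N,\ f\in\KK).
\end{equation}
As $\KK$ is compact in $L^{p+1}$, the set $\{\mu\ge\tau\}$ lies in a compact
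subset of $\R^N\times(0,\infty)$ that does not depend on $f\in\KK$.

If $\psi$ is a Schwartz function and $r\le r'$, then
$G_r*|\psi|_{r'}\le CG_{r'}$. By the Cauchy--Schwarz inequality, there is
therefore $\Lambda=\Lambda(q)$ such that
\begin{equation}\label{lowfreq}
G_r*\big(|P_{\le1/r'}f|^2+r^2|\nabla P_{\le1/r'}f|^2\big)
\le\frac\Lambda4\rho_{r'}\qquad(r\le r').
\end{equation}

\subsection*{Definition of the weight}
Let $\chi_0$ be smooth, with $0\le\chi_0\le1$, $\chi_0=0$ on $(-\infty,1]$ and
$\chi_0=1$ on $[2,\infty)$. Let $\phi:[0,\infty)\to[0,1]$ be smooth and
nonincreasing, with $\phi=0$ on $[2,\infty)$ and $\int\phi=1$. For $0<\delta<1$
and $D\ge1$ set
\begin{gather*}
\tilde\mu(x,r)=\tau+\Lambda D^{-2\alpha}\mu(x,Dr),\qquad
\chi=\chi_0(\mu/\tilde\mu),\qquad h=\delta\chi\frac\mu{1+\mu},\\
H(x,r)=\int_r^\infty h(x,r')\,\frac{dr'}{r'},\qquad w=h\,\phi(H),\qquad
W(x)=\int_0^\infty w\dr=\int_0^{H(x,0)}\phi\le1,
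\end{gather*}
and
\begin{equation}\label{defa}
a(x)=-\int_0^\infty w\,r^2\nabla\log\mu\dr
=-\delta\int_0^\infty\chi\,\phi(H)\,r^2\nabla\log(1+\mu)\dr.
\end{equation}
Thus $w$ distributes a total weight at most $1$ over the scales, starting from
the largest ones at which $\mu$ is not negligible. The cutoff $\chi$ removes the
scales at which $\mu$ is tiny, or at which $f$ is dominated by much lower
frequencies.

The fields $a$ are bounded in $C_c^\infty$ for $f\in\KK$ and fixed $\ep$. The
construction commutes with translations and scaling, so it is defined along the
whole solution with data $f$. By \eqref{mass}, $a$ is $C^1$ in time.

\begin{lemma}\label{shape}
One can choose $\delta$, $D$ and a constant $A$, independent of $\ep$ and $f$, so
that
\begin{equation}\label{A}
\MM(x,r)\le A\ \text{ and }\ \mu(x,r)\le A\qquad\text{whenever }H(x,r)\le2,
\end{equation}
and
\begin{equation}\label{grad}
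\Sym\nabla a\le(1+\eta)\Id,\qquad\dv a\ge2\alpha W-\eta.
\end{equation}
\end{lemma}

\begin{proof}
Let $b=1+2/\delta$, $A_0=e^{2bC_{q,1}}$ and $A=2b(1+A_0)$. Choose $D$ with
$\Lambda D^{-2\alpha}A\le\frac18$. Where $\mu<2\tilde\mu$, we have
$\mu\le4\min\{\mu,\tau\}+4\Lambda D^{-2\alpha}\mu(x,Dr)$. By \eqref{tau},
\begin{equation}\label{drop}
\int_r^\infty\mu\,1_{\{\mu<2\tilde\mu\}}\,\frac{dr'}{r'}\le1
\qquad\text{if }\MM(x,r)\le A.
\end{equation}
If in addition $H(x,r)\le2$, then
$\int_r^\infty\frac\mu{1+\mu}\frac{dr'}{r'}\le b$. By \eqref{loglip}, this forces
$\mu(x,r')\le A_0$ for $r'\ge r$. Hence $\MM(x,r)\le A/2$. Since $\MM(x,\cdot)$
is continuous and vanishes at infinity, \eqref{A} follows.

Now let
\[
B=-\delta\int_0^\infty\phi(H)\,r^2\nabla^2\log(1+\mu)\dr.
\]
We claim that $|\nabla a-B|\le C_q\delta$. By \eqref{loglip}, $r|\nabla\chi|\le C_q$.
So the terms containing $1-\chi$ or $\nabla\chi$ are $O(C_q\delta)$, by
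\eqref{drop}. Next, $r|\nabla h|\le C_q\delta$, and so $r|\nabla H|\le C_q\delta$.
The remaining term is therefore at most
$C_q\delta\int h|\phi'(H)|\dr\le C_q\delta$. This proves the claim.

By \eqref{hess} and \eqref{drop}, $B\le(W+\delta)\Id$. By \eqref{trace},
\[
\tr B\ge(2\alpha-\eta_q)W-\delta\int_0^\infty\phi(H)\,\partial_r\log(1+\mu)\,dr.
\]
The function $\phi(H)$ is nondecreasing in $r$, and $\mu\to0$ as $r\to\infty$.
Integration by parts shows that the last integral is nonpositive. We obtain
\eqref{grad} by taking $\delta$ small in terms of $q$ and $\eta$.
\end{proof}

From now on constants may depend on $q,\delta,D$ and $\KK$, but not on $\ep$ or
$f$. Set
\[
\omega=\mu\,1_{\{\mu\ge\tilde\mu,\ H\le2\}},\qquad
k_r=G_r*|\Delta f|^2+r^{-4}\rho_r,\qquad\sigma(x,r)=(k_r/\rho_r)^{3/4}.
\]
By \eqref{A}, $\omega\le A$ and $\int\omega\dr\le A$. By \eqref{loglip},
$r^k|\nabla^kw|\le C\omega$. Therefore
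\begin{equation}\label{space}
|\nabla^{k+1}a|\le C\int_0^\infty r^{-k}\omega\dr\qquad(k=0,1,2).
\end{equation}
By \eqref{mass} and \eqref{interp}, and since $G_{Dr}$ and $G_r$ are comparable,
\[
r|\partial_t\log\mu|+r|\partial_t\log\tilde\mu|+r^2|\partial_t\nabla\log\mu|
\le C\sigma.
\]
On $\{H\le2\}$ this gives $r|\partial_th|\le C\omega\sigma$ and
$r|\partial_tH|\le C\int_r^\infty\frac r{r'}(\omega\sigma)(x,r')\frac{dr'}{r'}$.
Using $h\le1$ and Fubini's theorem, we conclude that
\begin{equation}\label{timeder}
\int_0^\infty r|\partial_tw|\dr+|\partial_ta|\le C\int_0^\infty\omega\sigma\dr.
\end{equation}

\begin{lemma}\label{errors}
Let $\mathcal E=\big\||\nabla^2a||\nabla f|+|\nabla^3a||f|\big\|_2$. Then
\[
\|\nabla a\|_\infty+\mathcal E+\int|\partial_ta||\bj|\,dx\le C.
\]
For fixed $f\in\KK$,
\[
\lim_{\ep\to0}\mathcal E=0,\qquad
\lim_{R\to\infty}\limsup_{\ep\to0}\int_{|x|\ge2R}|\partial_ta||\bj|\,dx=0.
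\]
\end{lemma}

\begin{proof}
The bound on $\nabla a$ is \eqref{space}. Let
$\omega^*(z,r)=\sup_{|x-z|\le r}\omega(x,r)$. Double integrals below are taken
with respect to $dz\,dr/r$. We use repeatedly that, for $F\ge0$, the values of
$G_r*F$ at points within distance $r$ are comparable, and that
\begin{equation}\label{avg}
\int\omega(x,r)F(x)\,dx\le C\int\omega^*(z,r)\,(G_r*F)(z)\,dz.
\end{equation}

\emph{Step 1: lower order terms.} Let $f^r=P_{>1/(Dr)}f$ and
\[
\ell(z,r)=G_r*\big(r^{-4}|f^r|^2+r^{-2}|\nabla f^r|^2\big)(z).
\]
By Plancherel's theorem, $\iint\ell\le CK(f)$. Where $\mu\ge\tilde\mu$ we have
$\rho_r\ge\Lambda\rho_{Dr}$. Then \eqref{lowfreq} with $r'=Dr$ gives
$r^{-4}\rho_r+r^{-2}G_r*|\nabla f|^2\le C\ell$. The same bound therefore holds
wherever $\omega^*\ne0$.

If $\omega^*(z,r)\ne0$, then $\MM(z,r)\le C$ by \eqref{A}. But $\ep\MM(z,r)$ is
positive and independent of $\ep$. So $\omega^*(z,r)=0$ for small $\ep$, at each
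fixed $(z,r)$. By dominated convergence,
\begin{equation}\label{lot}
\iint\omega^*\big(r^{-4}\rho_r+r^{-2}G_r*|\nabla f|^2\big)\le C,
\quad\text{and this tends to $0$ as $\ep\to0$.}
\end{equation}
By \eqref{space}, the Cauchy--Schwarz inequality in $r$ and \eqref{avg},
$\mathcal E^2$ is at most a constant times the integral in \eqref{lot}.

\emph{Step 2: a Carleson estimate.} Let $b\ge1$, and suppose that
$\omega(x,r)\ne0$ and $|x-y|\le br$. Then $\mu(x,r)\le Cb^{2s_c}\mu(y,br)$ and
$\MM(y,br)\le C\MM(x,br)\le CA$. Hence
\[
\int_0^\infty\sup_{|x-y|\le br}\omega(x,r)\dr
\le Cb^{2s_c}\int_0^\infty\mu(y,r)1_{\{\MM(y,r)\le CA\}}\dr\le Cb^{2s_c}.
\]
Multiply by $b^{N-q}$ and sum over dyadic $b$. Since $q>2N>N+2s_c$, we obtain
$\int_0^\infty(G_r*\omega^*(\cdot,r))(y)\dr\le C$ for all $y$. Thus
\begin{equation}\label{carl}
\iint\omega^*\,G_r*F\le C\|F\|_1\qquad(F\ge0).
\end{equation}

\emph{Step 3: the time derivative.} By \eqref{interp},
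$G_r*(|f||\nabla f|)\le C\rho_r^{3/4}k_r^{1/4}$. So \eqref{timeder},
\eqref{avg}, \eqref{lot} and \eqref{carl} give
\[
\int|\partial_ta||\bj|\le C\iint\omega^*k_r\le C.
\]
For the tail let $f_R=(1-\zeta(x/R))f$, where $0\le\zeta\le1$ is smooth, equal to
$1$ on $B(0,1)$ and supported in $B(0,2)$. Since
$\int_{|x|\le R}|f|^2\le CR^{2s_c}$, estimate \eqref{interp} shows that
$K(f_R)\to0$ as $R\to\infty$. On $|x|\ge2R$ we have $f=f_R$, and everywhere
$|f_R|\le|f|$. The same argument and H\"older's inequality give
\[
\int_{|x|\ge2R}|\partial_ta||\bj|\le C\Big(\iint\omega^*k_r\Big)^{3/4}
\Big(\iint\omega^*\big(G_r*|\Delta f_R|^2+r^{-4}\rho_r\big)\Big)^{1/4}.
\]
By \eqref{lot} and \eqref{carl}, the upper limit as $\ep\to0$ is at most
$CK(f_R)^{1/4}$.
\end{proof}

\begin{lemma}\label{limits}
Fix $f\in\KK$ and let $\ep\to0$. Uniformly on compact subsets of $\R^N$, we have
$W=1$ for small $\ep$, and $\nabla^2a\to0$. Moreover, in the same sense:
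\begin{enumerate}
\item if $f\notin L^2$, then $\partial_ta\to0$;
\item if $f\in L^2$, then $\nabla a\to\Id$ and $\partial_ta\to-4J(f)/M(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ range over a compact set. For each fixed $r_0$ we have
$\MM(x,r_0)\to\infty$, so $H(x,r_0)>2$ for small $\ep$, by \eqref{A}. Then
$W(x)=1$, and $\omega(x,r)=0$ for $r\le r_0$. Thus only scales $r\to\infty$
contribute, and \eqref{space} gives $\nabla^2a\to0$. For large $r$,
\[
\sigma(x,r)^{4/3}\le r^{-4}+CK(f)\Big(\int_{|y|\le r}|f|^2\Big)^{-1}.
\]
If $f\notin L^2$, this tends to zero, and (1) follows from \eqref{timeder}.

If $f\in L^2$, then $\sigma$ is bounded for large $r$. We have $G(0)=1$,
$\nabla G(0)=0$ and $\nabla^2G(0)=-\Id$. By \eqref{mass} and dominated
convergence, as $r\to\infty$,
\[
r\nabla\log\mu\to0,\qquad-r^2\nabla^2\log\mu\to\Id,\qquad
r^2\partial_t\nabla\log\mu\to\frac{4J}M.
\]
Differentiate the first formula in \eqref{defa}. The terms in which the
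derivative falls on $w$ contain the factor $r\nabla\log\mu$. They tend to zero,
because $r|\nabla w|\le C\omega$ and by \eqref{timeder}. The other terms give (2),
since $W=1$.
\end{proof}

\section{A rigidity theorem}

\begin{theorem}\label{rigid}
Assume {\rm(a)} or {\rm(b)}. Then no $L$-critical sequence exists, for any
$L<\infty$.
\end{theorem}

\begin{proof}
Otherwise we have the objects of Sections 4 and 5. With $\bL$ as in \eqref{defL},
define
\[
\Phi_\ep(f)=\int\bL(f)a\cdot\bj\,dx.
\]
This functional is translation invariant, and
$\Phi_\ep(f_\lambda)=\lambda^{-2s_c}\Phi_\ep(f)$. It is bounded on $\KK$ for each
$\ep$. The matrix $\bL$ is constant along solutions. So by \eqref{virial}, the
derivative of $\Phi_\ep$ along the flow is
\[
\mathcal D_\ep(f)=\int\bL\,\partial_ta\cdot\bj+\int\nabla(\bL a):\bT+\mathcal R,
\qquad|\mathcal R|\le C\mathcal E.
\]
By Lemma \ref{errors}, $|\mathcal D_\ep|\le C$ on $\KK$, uniformly in $\ep$. For
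a fixed matrix $\bL$, both functionals are continuous in $X$. The space $X$ is
separable, and its closed balls are closed under $L^{p+1}$ convergence, so the
two topologies have the same Borel sets on $\KK$. As $f\mapsto\bL(f)$ is Borel,
so are $\Phi_\ep$ and $\mathcal D_\ep$.

In rescaled time the virial identity reads
\[
\beta(1,f)\,\Phi_\ep(\Psi_1f)-\Phi_\ep(f)
=\int_0^1\beta(s,f)\,\mathcal D_\ep(\Psi_sf)\,ds.
\]
Integrating against $\nu$ and using \eqref{conf} on both sides, we get
\begin{equation}\label{zero}
\int\mathcal D_\ep\,d\nu=0.
\end{equation}

We claim that $\limsup_{\ep\to0}\mathcal D_\ep(f)<0$ for every $f\in\KK$. By
Lemma \ref{errors}, $\mathcal R\to0$.

Suppose that $f\notin L^2$, so that $\bL=\Id$. By Lemmas \ref{errors} and
\ref{limits}, $\int\partial_ta\cdot\bj\to0$. Along a subsequence of any sequence
$\ep\to0$, the bounded functions $\nabla a$ converge locally uniformly to a
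constant matrix $B$, because $\nabla^2a\to0$. This matrix satisfies \eqref{good},
by \eqref{grad} and $W=1$. Dominated convergence and Lemma \ref{matrix} give
$\limsup\mathcal D_\ep(f)\le-\eta$.

Suppose that $f\in L^2$. Then Lemmas \ref{errors} and \ref{limits} give
\[
\mathcal D_\ep(f)\to\bL:\int\bT-\frac{4\,\bL J\cdot P}M.
\]
This is negative by Lemma \ref{finite}, since $P=0$ in case (b). The claim is
proved.

Finally, Fatou's lemma along $\ep=1/n$ gives
\[
\limsup_n\int\mathcal D_{1/n}\,d\nu\le\int\limsup_n\mathcal D_{1/n}\,d\nu<0,
\]
which contradicts \eqref{zero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Suppose the estimate fails for some $L$. After scaling and time reversal, there
are solutions $u_n$ on $[0,t_n]$, bounded by $L$ in $\Hc$, with $K(u_n(0))=1$ and
$K(u_n(t_n))=A_n\to\infty$. Then $|E(u_n)|\le C(L)$. Let $I_n=[t_n',t_n]$, where
$t_n'$ is the last time at which $K(u_n)=A_n^{1/2}$. On $I_n$ we have
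$V\simeq K\ge A_n^{1/2}$, so $E(u_n)\le o(1)\inf_{I_n}V$. The oscillation of
$\log\lambda$ on $I_n$ tends to infinity, so $S(u_n,I_n)\to\infty$ by
\eqref{slow}. This contradicts Theorem \ref{rigid}. The remaining statements
follow from \eqref{lower} and mass conservation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
If the critical norm were bounded, then by \eqref{long} the restrictions of $u$
to $[0,t_n]$, $t_n\to T_+$, would form a critical sequence.
\end{proof}

\section{The rate of divergence for radial solutions}

We prove Theorem \ref{th3}. As in \cite{MR}, we run a localized virial argument
backward from a time close to $T$. The notation of Sections 4--6 is no longer in
force. Write $K(t)=K(u(t))$. We have
$4K-N\Pi=N(p-1)E-\frac{N(p-1)-8}2K$. By \eqref{lower}, there is $\tau_0>0$ such
that on $[T-3\tau_0,T)$,
\begin{equation}\label{near}
K(t)\ge c(T-t)^{-1+s_c/2},\qquad4K-N\Pi\le-cK.
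\end{equation}
Let $\beta=(p-1)/8<1$ and $k=(1+3\beta)/(1-\beta)$, and let $\eta>0$ be small in
terms of $N$ and $p$. Fix $t_1\in(T-\tau_0,T)$ and define
\begin{gather*}
m(R)=R^{-2s_c}\int_{|x|\le R}|u(t_1)|^2,\qquad
m^*(R)=\sup_{R'>0}\min\Big\{\frac R{R'},\frac{R'}R\Big\}^\eta m(R'),\\
Y(\tau)=\int_{t_1-\tau}^{t_1}K\,dt,\qquad
F(\tau)=\tau^{s_c/2}\big(m^*(\tau^{1/4})+m^*(\tau^{1/4})^k+C_u\tau^\eta\big).
\end{gather*}
Here $C_u$ is independent of $t_1$, and so large that
$F(\tau)\ge\int_{T-3\tau_0}^{T-\tau_0/2}K\,dt$ for $\tau\ge\tau_0/2$.

\begin{lemma}\label{average}
There is $C_1=C_1(N,p)$ such that $Y(\tau)\le C_1F(\tau)$ for $0<\tau\le\tau_0$.
\end{lemma}

\begin{proof}
The function $\log m^*$ is $\eta$-Lipschitz in $\log R$. For small $\eta$ we
therefore have $F(2\tau)\le2F(\tau)$, and $F(\theta\tau)\le\frac12F(\tau)$ with
$\theta=2^{-4/s_c}$. Also $Y/F\to0$ as $\tau\to0$. Let $\tau$ maximize $Y/F$ on
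$(0,\tau_0]$, and suppose that the maximum exceeds $C_1\ge1$. Then
$Y(\theta\tau)\le\frac12Y(\tau)$ and $Y(2\tau)\le2Y(\tau)$. For $\tau>\tau_0/2$,
the latter follows from the choice of $C_u$. Rescale so that $\tau=1$, and write
$Y=Y(1)$, $m_1=m^*(1)$. Then
\begin{equation}\label{big}
Y\ge C_1(m_1+m_1^k),\qquad Y(2)\le2Y,\qquad Y(\theta)\le Y/2.
\end{equation}

Let $M_R(t)=\int(1+|x|^2/R^2)^{-2N}|u(t)|^2dx$. By \eqref{mass} and
\eqref{interp},
\[
|M_R'|\le CR^{-1}M_R^{1/4}K^{3/4}+CR^{-4}M_R.
\]
Gronwall's inequality for $M_R^{3/4}$ gives, for $R\ge1$ and $t\in[t_1-2,t_1]$,
\[
M_R(t)\le C\big(m_1R^{2s_c+\eta}+R^{-4/3}Y\big).
\]
Define $R_*$ by $m_1R_*^{2s_c+\eta+4/3}=Y$, and let $R=\kappa R_*$ with $\kappa$
small. By \eqref{big}, $R_*$ is large and $R\ge1$ when $C_1$ is large in terms of
$\kappa$. Since $M_{R'}$ increases with $R'$, we have on $[t_1-2,t_1]$
\begin{equation}\label{masses}
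M_R\le CYR_*^{-4/3},\qquad M_{R'}\le C_\kappa m_1R'^{\,2s_c+\eta}\quad(R'\ge R).
\end{equation}

Take $a=x\,\zeta(|x|/R)$, where $\zeta$ is smooth and nonincreasing, equal to $1$
on $[0,1]$ and to $0$ on $[2,\infty)$. Then $\nabla a\le\Id$, with equality for
$|x|\le R$. Let $\mathcal A=\int a\cdot\bj$. By \eqref{virial}, \eqref{interp},
\eqref{near} and Young's inequality,
\begin{equation}\label{radvir}
\mathcal A'\le-cK+CR^{-4}M_R+C\int_{|x|\ge R}|u|^{p+1},\qquad
|\mathcal A|\le CRM_R^{3/4}K^{1/4}+CM_R.
\end{equation}
For $R'\le|x|\le2R'$, the radial Sobolev inequality and \eqref{interp} give
\[
|u(x)|^2\le CR'^{\,1-N}M_{R'}^{3/4}(K+R'^{-4}M_{R'})^{1/4}.
\]
Using \eqref{masses} and $N=2s_c+1/\beta$, we find that the integral of
$|u|^{p+1}$ over this annulus is at most
\[
C_\kappa\Big(m_1^{1+3\beta}R'^{\,(2s_c-4)(1-\beta)+4\eta}K^\beta
+m_1^{1+4\beta}R'^{\,2s_c-4+5\eta}\Big).
\]
For small $\eta$ this is summable over dyadic $R'\ge1$.

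Choose $t_a\in[t_1-2,t_1-1]$ with $K(t_a)\le Y$, and $t_b\in[t_1-\theta,t_1]$
with $K(t_b)\le Y/\theta$. By \eqref{big}, $\int_{t_a}^{t_b}K\ge Y/2$.
Integrating \eqref{radvir} over $[t_a,t_b]$ and using \eqref{masses}, we get
\[
cY\le C\kappa Y+CR_*^{-4/3}Y+C_\kappa\big(m_1^{1+3\beta}Y^\beta+m_1^{1+4\beta}\big).
\]
Since $1\le1+4\beta\le k$, \eqref{big} bounds the last term by
$2C_\kappa C_1^{\beta-1}Y$. Taking $\kappa$ small and then $C_1$ large gives a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
By \eqref{near}, $Y(\tau)\ge c\tau^{s_c/2}$ for $T-t_1\le\tau\le\tau_0$. Lemma
\ref{average} then gives
\[
m^*(R)\ge c\qquad\text{for }(T-t_1)^{1/4}\le R\le R_u,
\]
where $c=c(N,p)$ and $R_u>0$ does not depend on $t_1$. We have $m(R)\le Cm(R')$
for $R\le R'\le2R$. Hence, for $l\in\{1,p_c/2\}$ and $t_1$ close to $T$,
\[
c|\log(T-t_1)|\le\int_0^\infty m^*(R)^l\,\frac{dR}R
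\le C\int_0^\infty m(R)^l\,\frac{dR}R.
\]
For $l=1$ the last integral equals $\frac1{2s_c}\int|x|^{-2s_c}|u(t_1)|^2$, which
is at most $C\|u(t_1)\|_{\Hc}^2$ by Hardy's inequality. For $l=p_c/2$ and a small
$b>0$, H\"older's inequality gives
\[
m(R)^{p_c/2}\le CR^{-b}\int_{|x|\le R}|x|^b|u(t_1)|^{p_c}dx.
\]
So in this case the integral is at most $C\|u(t_1)\|_{p_c}^{p_c}$.
\end{proof}

\end{document}
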